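# Dark matter mounds beyond Oppenheimer–Snyder collapse: an exact relativistic solution and a general slope law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collapse of a supermassive star leaves a dark matter "mound" around the new black hole. Its relativistic distribution function has so far been computed numerically, for a uniform star without pressure. Here we solve that case exactly, reducing the distribution function to one quadrature. For a star of any compactness, all stable circular orbits inside 14.8% of its radius end up empty. We then drop both assumptions on the star and derive the slope of the mound in the Newtonian region. For a Navarro–Frenk–White halo the outer slope is 5/3 for a uniform pressure-free star, 13/6 for a pressure-free star with a smooth density maximum, and the adiabatic 7/3 once pressure balances more than one ninth of gravity at the center. The existing relativistic mound is therefore the most depleted member of a wide class.

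## I. Introduction

A black hole (BH) that forms at the center of a dark matter (DM) halo concentrates the DM around it. This overdensity drags on an inspiraling compact object and may be measurable through gravitational waves [1, 2]. Relativistic calculations of the drag require the full DM phase-space distribution [3].

The reference case is adiabatic growth. It turns a cusp $\rho\propto r^{-\gamma}$ into a "spike" of slope $\gamma_{\rm sp}=(9-2\gamma)/(4-\gamma)$ [4, 5], which is 7/3 for a Navarro–Frenk–White (NFW) halo. Relativistic spikes were constructed in Refs. [6, 7]. Sudden formation gives a weaker overdensity [8]. Bertone et al. [9] followed the slow growth and instantaneous collapse of a supermassive star (SMS), called the outcome a mound, and estimated a slope of 5/4 from initially circular orbits.

The most complete treatment is that of Caiozzo et al. [10]. They integrated geodesics numerically through the Oppenheimer–Snyder (OS) collapse [11] of a star of mass $M$ and radius $R_\star\simeq245M$. They found a deficit of nearly circular orbits, and a density at $6M$ about five times below the spike. This mound has since served as a template for intermediate-mass BHs [12]. An OS star, however, has neither pressure nor a density gradient. A real SMS has both, and it collapses nearly homologously until the last stages [13, 14].

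In this paper we obtain the OS mound analytically in full general relativity and locate its empty orbits. We then determine how the mound depends on pressure and on the stellar profile. This second part is Newtonian, apart from the capture condition, and applies at $M\ll r\ll R_\star$. It builds on the classical theory of time-dependent oscillators and corrected adiabatic invariants [15], which has been applied to DM cusps before [16, 17].

Sections II and III set up the problem. Section IV solves the OS case and Sec. V treats general collapses. The consequences are drawn in Sec. VI, and later BH growth is discussed in Sec. VII. The longer proofs are in Appendices A–E.

We use geometric units, and dots denote $t$-derivatives. The symbol $C$ stands for constants that may change from line to line, and $x\asymp y$ means $C^{-1}y\le x\le Cy$. These constants depend on the halo slope and on the dimensionless collapse history, but never on $R_\star/M$.

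## II. Relativistic distribution function

We treat the DM as collisionless test particles. The distribution function $f$ is constant along geodesics, and the specific angular momentum $\mathcal L$ is conserved. Subscripts $s$ and $c$ refer to the static star and to the state after collapse.

A stable bound orbit around the final BH is labeled by $\mathcal E=-u_t$ and $\mathcal L$, and has radial period $T_r$ in Schwarzschild time. The radial motions of its particles differ only by a time shift $\Delta$. Phase mixing averages over this shift [10]:

$$f_c(\mathcal E,\mathcal L)=\frac1{T_r}\int_0^{T_r}f\,d\Delta .\tag{1}$$

With $A=1-2M/r$, the number density seen by static observers is

$$n(r)=\frac{4\pi}{r^2\sqrt A}\int f_c\,\frac{\mathcal E\mathcal L}{|u^r|}\,d\mathcal E\,d\mathcal L .\tag{2}$$

## III. Supermassive star growth

We start from an isotropic cusp with $0<\gamma<2$. Define the total action $J=I_r+\mathcal L$, where $2\pi I_r=\oint u_r\,dr$. If $E$ is the energy above the bottom of the well, then $f\propto E^{-(6-\gamma)/(4-2\gamma)}$ [5]. By scaling, $J\asymp E^{(4-\gamma)/(4-2\gamma)}$ for all orbit shapes. The slow growth of the star conserves both actions, so

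$$f_s\asymp J_s^{-\beta},\qquad \beta=\frac{6-\gamma}{4-\gamma}\in\left(\tfrac32,2\right),\tag{3}$$

up to an overall normalization that we suppress. For NFW, $\beta=5/3$. As in Ref. [10], we neglect the depth of the halo potential and set $f_s=0$ for $\mathcal E_s\ge1$.

The phase-space volume with action below $J$ is $(2\pi J)^3/3$. An adiabatic spike therefore holds

$$N_{\rm sp}(J)\asymp J^{3-\beta}\tag{4}$$

particles below $J$. A Kepler orbit of semimajor axis $a$ has $J^2=Ma$, so Eq. (4) reproduces $\gamma_{\rm sp}$.

## IV. Oppenheimer–Snyder collapse

The interior of the OS star is a closed Friedmann ball,

$$ds^2=S^2(\chi)\left(-d\chi^2+d\psi^2+\sin^2\!\psi\,d\Omega_2^2\right),\qquad S\propto\cos^2(\chi/2),\tag{5}$$

with $\psi\le\psi_\star$ and $\sin^2\psi_\star=2M/R_\star$. At $\chi=0$ it joins a static uniform star of lapse $(3\cos\psi_\star-\cos\psi)/2$. Four-velocities are continuous across this slice [10].

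Put $z=\tan(\chi/2)$ and $\Gamma=\cos\psi_\star$. The surface lies at $r=R_\star/(1+z^2)$, and its radius decreases at the rate $U=z\sin\psi_\star$ per unit proper time.

### A. Geodesics from the exit point back to $t=0$

A particle that leaves the star never returns (Appendix A). Suppose it exits at radius $r$, which fixes $z$. In the frame of the surface, its Lorentz factor and outward momentum are

$$W=\frac{\Gamma\mathcal E+Uu^r}{A},\qquad P=\frac{\Gamma u^r+U\mathcal E}{A}.\tag{6}$$

It follows that $\mathcal E=\Gamma W-UP$ and $W^2=1+P^2+\mathcal L^2/r^2$. Let $p=\sqrt{W^2-1}$ and $\cos\alpha=P/p$.

Inside the star the particle follows a great circle of the unit three-sphere, with momentum proportional to $1/S$. At an earlier time $z'$ its momentum is $p_0(1+z'^2)$, where

$$p_0=\frac{r}{R_\star}\,p,\qquad v_0=\frac{p_0}{\sqrt{1+p_0^2}} .\tag{7}$$

The arc length grows with $\chi$ at a rate equal to the speed. Measured from $\chi=0$, it is

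$$\ell(z)=\int_0^z\frac{2p_0\,dz'}{\sqrt{1+p_0^2(1+z'^2)^2}}=\sqrt{v_0}\;F\!\left(2\arctan(\sqrt{v_0}\,z)\,\Big|\,\frac{1-v_0}{2}\right).\tag{8}$$

Here $F(\phi|k^2)$ is the elliptic integral of the first kind, and we substituted $\sqrt{v_0}\,z'=\tan(\phi/2)$.

At arc length $l$ behind the exit point, the spherical law of cosines gives

$$\cos\psi(l)=\Gamma\cos l+\sin\psi_\star\cos\alpha\,\sin l .\tag{9}$$

The full chord through the star thus has length $\ell_\star=2\arctan(\tan\psi_\star\cos\alpha)$.

If $\ell(z)\le\ell_\star$, the particle was inside when the collapse began, and

$$\mathcal E_s=\tfrac12\left[3\Gamma-\cos\psi\big(\ell(z)\big)\right]\sqrt{1+p_0^2}.\tag{10}$$

Otherwise it entered at

$$z_{\rm in}=\frac1{\sqrt{v_0}}\tan\left[\frac12\,{\rm am}\!\left(\frac{\ell(z)-\ell_\star}{\sqrt{v_0}}\,\Big|\,\frac{1-v_0}{2}\right)\right],\tag{11}$$

where am is the Jacobi amplitude. A chord meets the surface at the same angle at both ends. With $p_{\rm in}=p_0(1+z_{\rm in}^2)$, the energy on entry is therefore

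$$\mathcal E_s=\Gamma\sqrt{1+p_{\rm in}^2}+z_{\rm in}\,p_{\rm in}\sin\psi_\star\cos\alpha .\tag{12}$$

### B. The post-collapse distribution function

We label each particle by the proper time $\tau$ along its final orbit at which it exits. Its time shift is $\Delta=t_\star(r(\tau))-t(\tau)$, where the surface obeys $dt_\star/dr=-\Gamma/(AU)$. Hence

$$\frac{d\Delta}{d\tau}=-\frac{\Gamma u^r}{AU}-\frac{\mathcal E}{A}=-\frac PU .\tag{13}$$

Let $\mathcal X$ be the part of one radial period on which $r<R_\star$ and $P>0$. Each particle exits at most once, so distinct points of $\mathcal X$ give distinct shifts modulo $T_r$. All other shifts belong to particles that never met the star and kept their energy. Equation (1) becomes

$$\boxed{\,f_c(\mathcal E,\mathcal L)=\left[1-\frac1{T_r}\int_{\mathcal X}\frac PU\,d\tau\right]f_s(\mathcal E,\mathcal L)+\frac1{T_r}\int_{\mathcal X}f_s(\mathcal E_s,\mathcal L)\,\frac PU\,d\tau\,}\tag{14}$$

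with $\mathcal E_s$ given by Eqs. (10)–(12). This is exact for any $f_s$ and any compactness. As a check, if $\mathcal X$ is the whole period, the $u^r$ term in Eq. (13) integrates to zero and the bracket vanishes.

## V. Collapse with pressure and density gradients

We now use Newtonian dynamics, in units $M=R_\star=1$. Following Ref. [5], the BH captures all particles with $\mathcal L<4M$, which in these units reads $\mathcal L<L_c=4(M/R_\star)^{1/2}$.

### A. The class of collapses

If $m(r,t)$ is the enclosed stellar mass, a DM particle obeys

$$\ddot{\mathbf r}=-\omega^2\mathbf r,\qquad \omega^2=m(r,t)/r^3 .\tag{15}$$

Let $\Omega(t)$ be the central value of $\omega$. We let it diverge at $t=0$, and write $s=-t$ for the time remaining. We make three assumptions, involving two parameters $\kappa$ and $\delta$.

**(a) Infall.** The mass $m$ is nondecreasing in $t$, the whole star reaches the center in a finite time, and $\omega\le\Omega$ for $t<0$.

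**(b) Core.** For some $\theta>0$ and all $t<0$ after the onset of collapse,

$$s^2\Omega^2=\kappa+O(s^\theta),\qquad s^2(\Omega^2-\omega^2)=O\big[(r/s^\delta)^\theta\big].\tag{16}$$

For $r\ge|t|^\delta$ and either sign of $t$, $\omega^2=O(r^{-2/\delta})$.

**(c) Accretion.** For $t>0$, $m=m_\bullet(t)+m_e(r,t)$. The point mass satisfies $m_\bullet\asymp\min(t,1)^{3\delta-2}$ and $t|\dot m_\bullet|+t^2|\ddot m_\bullet|=O(m_\bullet)$. For $r\le t^\delta/C$, the envelope satisfies $m_e+t|\partial_tm_e|=O(m_\bullet^{1/2}r^{3/2}/t)$.

The nearly uniform core has radius $s^\delta$ and mass of order $s^{3\delta-2}$, so $\delta\ge2/3$. Central fluid elements move as $\Omega^{-2/3}\propto s^{2/3}$. Their acceleration $-2r/(9s^2)$ is a fraction

$$\lambda=\frac{2}{9\kappa}\tag{17}$$

of gravity, and pressure balances the rest. We accordingly take $\kappa\ge2/9$, leaving out the single value $\kappa=1/4$. The corner $\kappa=2/9$, $\delta=2/3$ is pressure-free and homologous, and there we take the uniform OS star.

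Appendix E verifies (a)–(c) for two families:

- Homologous collapse with constant $\lambda$ has $\delta=2/3$. This includes the Goldreich–Weber polytropes [18], for which $\lambda\lesssim0.0065$.
- Pressure-free collapse of a star whose density falls from its central value as $r^n$ has $\kappa=2/9$ and $\delta=2/3+1/n$. A generic smooth star has $n=2$ [19].

### B. Counting the bound particles

Define

$$\sigma_\pm=\frac12\pm\frac12\sqrt{\max(1-4\kappa,0)},\qquad \nu=\frac{\delta-\sigma_-}{2\delta-1}\in\left[\tfrac12,1\right].\tag{18}$$

Let $N(J)$ be the number of uncaptured particles whose final action is below $J$. We prove in Appendices B and C that, for $CL_c\le J\le1/C$,

$$\boxed{\,N(J)\asymp J^{3\nu}\left[\max\left(J^{\nu},\,L_cJ^{-\nu}\right)\right]^{3-2\beta}.}\tag{19}$$

The mechanism is as follows. For $\kappa<1/4$, orbits in the core are combinations of the modes $s^{\sigma_\pm}$ and do not oscillate. A particle with amplitude $V$ in the mode $s^{\sigma_-}$ leaves the core when $Vs^{\sigma_-}\sim s^\delta$. It then keeps the action of the core at that moment, $s^{2\delta-1}\sim V^{1/\nu}$.

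For $\kappa>1/4$, orbits oscillate infinitely often as $s\to0$, which is Kneser's criterion [20]. Then $\nu=1/2$, and Eq. (19) reduces to the spike law (4).

## VI. Results

### A. Empty orbits after OS collapse

Return to the relativistic solution of Sec. IV, and define

$$q=\frac r{R_\star}\,\frac pW\cot\psi_\star,\qquad z_1=z-\frac{\cos\alpha}{q}.\tag{20}$$

The integrand of Eq. (8) is at least $2p_0/W=2q\tan\psi_\star$, while $\ell_\star\le2\tan\psi_\star\cos\alpha$. If $z_1>0$, the particle therefore came from outside, and $z_{\rm in}\ge z_1$. Also $\Gamma p_0\ge q\sin\psi_\star$. Squaring Eq. (12) gives

$$\mathcal E_s^2-1\ge\frac{2M}{R_\star}\left[q^2(1+z_1^2)^2+2qz_1(1+z_1^2)\cos\alpha-1\right].\tag{21}$$

This holds at any compactness and becomes an equality in the Newtonian limit.

For a circular orbit of radius $r=bR_\star$, Eq. (6) gives $W=\Gamma/\sqrt{1-3M/r}$ and $P=U/\sqrt{1-3M/r}$. Then

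$$q^2=\frac{b(3-2b)}2,\qquad q\cos\alpha=bz,\qquad z_1=z\,\frac{1-2b}{3-2b},$$

with $z^2=(1-b)/b$. For $b<1/2$, Eq. (21) becomes

$$\mathcal E_s^2-1\ge\frac{M}{R_\star}\,\frac{5-42b+60b^2-24b^3}{b\,(3-2b)^3}.\tag{22}$$

The cubic decreases on $(0,1/2)$ and vanishes at $b_0\simeq0.1488$. Thus **every stable circular orbit with $r<b_0R_\star$ is exactly empty**, and $b_0$ cannot be increased as $M/R_\star\to0$. For the star of Ref. [10], this covers $6M\le r\le36M$.

Next fix any bound orbit and let $R_\star\to\infty$. Then $\Gamma\to1$, $U\to\sqrt{2M/r}$ and $qz\to p/(WU)$. Using $UP=W-\mathcal E$, we find

$$\frac{z_1}z\to\frac{W\mathcal E-1}{W^2-1}.$$

If $W\mathcal E>1$ all along the orbit, the bracket in Eq. (21) diverges and the orbit is empty. If instead $W\le1/\mathcal E$ at some point, then

$$\mathcal L^2=r^2(W^2-1)-\frac{r^3(W-\mathcal E)^2}{2M}\le\frac{16M^2}{27}\,\frac{(W^2-1)^3}{(W-\mathcal E)^4},$$

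where we maximized over $r$. The logarithmic derivative of the last expression has the sign of $W^2-3W\mathcal E+2$, which is positive for $1<W\le1/\mathcal E$. The maximum is thus at $W=1/\mathcal E$. Any orbit that violates

$$\mathcal L^2\mathcal E^2(1-\mathcal E^2)\le\frac{16}{27}M^2\tag{23}$$

is therefore **empty for all sufficiently large $R_\star$**.

In the weak field, Eq. (23) says that the eccentricity is at least $\sqrt{11/27}\simeq0.64$. This threshold is sharp. More eccentric orbits have an arc with $z_1<0$, whose particles start inside the star far below the escape speed. Such a bias matters for later evolution, since inspirals remove eccentric DM more efficiently [21].

### B. The slope of the mound

We define the slope $\gamma_m$ through the enclosed particle number, $N_<(r)\propto r^{3-\gamma_m}$, up to bounded factors. Appendix D converts Eq. (19) into a broken power law on $CM\le r\le R_\star/C$:

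$$\gamma_m=\begin{cases}3-\nu(3-\beta),&r>r_b,\\[2pt] \max\left(3-\nu\beta,\ \tfrac32\right),&r<r_b,\end{cases}\qquad r_b=R_\star\left(\frac M{R_\star}\right)^{1/(2\nu)}.\tag{24}$$

The borderline $\nu\beta=3/2$ is excluded from the second line. At a fixed large multiple of $M$, the ratio of mound to spike is then $\asymp(M/R_\star)^\zeta$, with

$$\zeta=\frac{\gamma_{\rm sp}-\gamma_m^{\rm out}}{2\nu}+\left(1-\frac1{2\nu}\right)\left(\gamma_{\rm sp}-\gamma_m^{\rm in}\right).\tag{25}$$

For an NFW halo we obtain:

| Collapse | $\nu$ | Outer slope | Inner slope | $\zeta$ |
|---|---|---|---|---|
| Uniform, no pressure (OS) | 1 | 5/3 | 3/2 | 3/4 |
| Smooth core, no pressure | 5/8 | 13/6 | 47/24 | 5/24 |
| Any core with $\lambda<8/9$ | 1/2 | 7/3 | no break | 0 |

Intermediate cases follow from Eq. (18). Without pressure, $\nu=(n+3)/(n+6)$. For homologous collapse with $\lambda>8/9$, $\nu=\frac12+\frac32\sqrt{1-8/(9\lambda)}$.

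The value $\nu=1$ occurs only for OS collapse, which thus gives the shallowest mound in the class. **Once pressure balances more than one ninth of the central gravity, the mound has the slope of the spike.** The two then differ by a factor that stays bounded however extended the star is.

### C. Homologous collapse with a general history

In an SMS, $\lambda$ need not be constant. Consider any homologous collapse whose radius $R(t)$ decreases to zero, and define

$$\xi(t)=\frac{\dot\Omega}{\Omega^2}=\frac32\,\frac{|\dot R|}{R\,\Omega}.\tag{26}$$

We show in Appendix E that $N(J)\asymp N_{\rm sp}(J)$ whenever $\sup\xi<2$ and $\xi$ has finite total variation. A monotonic $\xi$ meets the second condition.

Let $\rho_c/\bar\rho$ be the ratio of central to mean density, so that $\Omega^2=(\rho_c/\bar\rho)M/R^3$. A surface that moves no faster than the escape speed has $\xi^2\le9\bar\rho/(2\rho_c)$. The bound on $\xi$ therefore holds as soon as

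$$\rho_c/\bar\rho>9/8 .\tag{27}$$

The index-3 polytrope that models an SMS has $\rho_c/\bar\rho\simeq54$, so $\xi<0.29$. Its homologous collapse preserves the spike slope even if the surface falls freely.

## VII. Regrowth

Slow accretion up to a mass $M_f$ conserves the actions and multiplies $L_c$ by $M_f/M$. The proof of Eq. (19) treats $L_c$ as a free parameter, so it still applies. At a fixed large multiple of $M_f$,

$$\frac{N_<^{\rm mound}}{N_<^{\rm spike}}\asymp\left(\frac{M_f^2}{MR_\star}\right)^{\zeta},\qquad M_f^2\le MR_\star/C .\tag{28}$$

Reference [10] showed that a growth factor $\sqrt{R_\star/8M}$ is enough to erase the mound. Equation (28) shows that growth of this order is also necessary whenever $\zeta>0$. It also gives the rate of recovery: for NFW the ratio grows as $M_f^{3/2}$ after OS collapse, and as $M_f^{5/12}$ after smooth pressure-free collapse.

## VIII. Conclusion

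We have reduced the relativistic OS mound to the quadrature (14) and derived explicit conditions for its orbits to be empty. We have also obtained the mound slope for collapses with pressure and density gradients. The strong depletion of the OS model is exceptional. A smooth density maximum already raises the outer NFW slope from 5/3 to 13/6, and modest pressure support restores 7/3.

The general law has limits. It fixes exponents but not prefactors, assumes spherical symmetry, and does not describe the last few gravitational radii. It also needs $R_\star\gg M$, and a star with $R_\star\simeq245M$ offers only a short scaling range. Waveforms for such a star will require a relativistic calculation with pressure, for which Eq. (14) provides an exact test case.

## Appendix A: DM crossings

The absence of re-entry was shown in Ref. [10]. Here is a shorter proof. Fill the exterior with radial geodesics released from rest at $t=0$, labeled by their initial radius $R\ge R_\star$. In these Novikov coordinates [22],

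$$ds^2=-d\eta^2+g_{RR}\,dR^2+r^2d\Omega_2^2,\qquad \partial_Rr>0,$$

and the surface is $R=R_\star$. Wherever $dR/d\tau=0$, the geodesic equation gives $g_{RR}\,d^2R/d\tau^2=\mathcal L^2\partial_Rr/r^3>0$. So $R(\tau)$ has no maximum outside the star, and a particle that has left cannot return.

## Appendix B: Three estimates on DM orbits

**1. Trapping.** Fix a radius $\bar r$ and let

$$H=\frac{v^2}2-\int_r^{\bar r}\frac{m(r',t)}{r'^2}\,dr'.$$

While $r\le\bar r$, assumption (a) gives $\dot H=-\int_r^{\bar r}\partial_tm\,dr'/r'^2\le0$. Once $H<0$, it stays negative and the particle never reaches $\bar r$.

**2. Late times.** For $t>0$, define the osculating action by $J(t)^{-2}=(2m_\bullet/r-v^2)/m_\bullet^2$. It equals the final action $J_c$ once accretion ends. With $D=\mathbf r\cdot\mathbf v$, Kepler's relations give $r\le2J^2/m_\bullet$ and $|D|\le J$.

We claim there is an $\epsilon_0>0$ with the following property:

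$$\begin{gathered}\text{if }\bar J^{\,3}\le\epsilon_0\,m_\bullet(t_b)^2\,t_b\text{ and }J(t)\le\bar J\text{ at one time }t\ge t_b,\\ \text{then }J(t)\le2\bar J\text{ for all }t\ge t_b.\end{gathered}\tag{B1}$$

Put $\phi=\int_0^rm_e\,dr'/r'^2$ and $E=v^2/2-m_\bullet/r+\phi$. The equations of motion give

$$\dot E=-\frac{\dot m_\bullet}r+\partial_t\phi,\qquad \dot D=2E+\frac{m_\bullet}r-2\phi-r\partial_r\phi .$$

The combination $Z=E/m_\bullet^2+\dot m_\bullet D/m_\bullet^3$ therefore obeys

$$\dot Z=\frac{\partial_t\phi}{m_\bullet^2}-\frac{\dot m_\bullet}{m_\bullet^3}\,(2\phi+r\partial_r\phi)+D\,\frac d{dt}\frac{\dot m_\bullet}{m_\bullet^3}.$$

While $J\le2\bar J$, the particle lies in the range of assumption (c), so $|\phi|+r|\partial_r\phi|+t|\partial_t\phi|\le C\sqrt{m_\bullet r}/t\le C\bar J/t$. Hence

$$\left|Z+\frac1{2J^2}\right|\le\frac{C\bar J}{m_\bullet^2t},\qquad|\dot Z|\le\frac{C\bar J}{m_\bullet^2t^2}.$$

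Since $m_\bullet$ is nondecreasing, $J^{-2}$ changes by at most $C\epsilon_0\bar J^{-2}$ on $t\ge t_b$. For small $\epsilon_0$, $J$ cannot reach $2\bar J$, which proves (B1).

**3. The core.** Let $X=r+sv$ and $g=s^2\omega^2-\kappa$. By Eq. (16), $|g|\le Cs^\theta+C(X/s^\delta)^\theta$.

For $g=0$, the pair $(\mathbf r,s\mathbf v)$ obeys a constant-coefficient system in $\ln s$. It is diagonalizable, with eigenvalues whose real parts are $\sigma_\pm$. Variation of constants and Grönwall's inequality give

$$X(s)\le C\,X(s_1)\left(\frac s{s_1}\right)^{\sigma}\exp\left(C\left|\int_{s_1}^s|g|\,d\ln s'\right|\right),\tag{B2}$$

with $\sigma=\sigma_-$ for $s<s_1$ and $\sigma=\sigma_+$ for $s>s_1$.

## Appendix C: Proof of Eq. (19)

Let $X_0=r+v$ at the onset of collapse. The static core is harmonic, so $J_s\asymp X_0^2$ for small $X_0$. By Eq. (3), $f_s\asymp X_0^{-2\beta}$ there, and $f_s$ is bounded elsewhere. We use Liouville's theorem throughout.

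### 1. Lower bound

Fix a small $\epsilon$ and a small time $s_V$, and set $V=\epsilon s_V^{\delta-\sigma_-}$. Choose a time $s_1\ge s_V$ during the collapse, and put $Y=Vs_1^{\sigma_--\sigma_+}$. Consider the particles with

$$X(s_1)\le Vs_1^{\sigma_-}.$$

Since $\sigma_++\sigma_-=1$, they fill a volume $\asymp(YV)^3$, and a fixed fraction of them has $\mathcal L\asymp YV$. We claim that

$$X\le CVs^{\sigma_-}\quad(s_V\le s\le s_1),\qquad X\le CYs^{\sigma_+}\quad(s\ge s_1).\tag{C1}$$

As long as these bounds hold, $X/s^\delta$ is at most $C\epsilon(s_V/s)^{\delta-\sigma_-}$ on the first interval and $C\epsilon(s_1/s)^{\delta-\sigma_+}$ on the second. The nonlinear part of $g$ then contributes $O(\epsilon^\theta)$ to the exponent in Eq. (B2). The case $\delta=\sigma_+$ arises only for OS collapse, where this part vanishes inside the star. For small $\epsilon$, Eq. (B2) and continuity prove (C1), with $C$ independent of $\epsilon$. In particular $X_0\le CY$.

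At $s=s_V$ we have $X\le C\epsilon s_V^\delta$, and $s^2\omega^2\ge\kappa/2$ at radii of this order. So $H<0$ for a suitable $\bar r\asymp\epsilon s_V^\delta$, and the particle is trapped.

At the later time $t=+s_V$, assumption (c) gives $\phi(\bar r)\le C\epsilon^{3/2}m_\bullet/\bar r\le m_\bullet/(2\bar r)$. Then $H<0$ implies $J(t)^2\le m_\bullet\bar r$, so $J^3/(m_\bullet^2t)\le C\epsilon^{3/2}$. Applying (B1), with $\epsilon$ now fixed, we find

$$J_c\le Cs_V^{2\delta-1}\asymp V^{1/\nu}.$$

Choose $s_V$ so that this bound equals $J$, which makes $V\asymp J^\nu$. As $s_1$ varies, $YV$ ranges from order $V^2$ to order $J$. For $J\ge CL_c$ we can thus arrange $YV\asymp\max(V^2,L_c)$, with a fixed fraction of the particles above $L_c$. These particles have $f_s\ge C^{-1}Y^{-2\beta}$, so $N(J)\ge C^{-1}V^3Y^{3-2\beta}$. This is the lower bound in Eq. (19).

### 2. Upper bound for $\kappa>1/4$

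Particles with $X_0\le\sqrt J$ number at most $CJ^{3-\beta}$. The others have $f_s\le CJ^{-\beta}$, and those that end below $J$ fill a volume at most $CJ^3$. Hence $N(J)\le CJ^{3-\beta}$. This argument holds for any collapse.

### 3. Upper bound for $\kappa<1/4$

The quantity $s^2\Omega^2-\kappa$ is integrable in $\ln s$. By Levinson's theorem [23], $\ddot y+\Omega^2y=0$ has a solution with $y/s^{\sigma_+}\to1$ and $s\dot y/y\to-\sigma_+$ as $s\to0$. Since $\sigma_+\le2/3$, there is an $s_0$ such that $y\asymp s^{\sigma_+}$ and $\dot y/y\ge-3/(4s)$ for $s\le s_0$.

The Wronskian $w=y\dot r-\dot yr$ satisfies

$$\frac d{dt}\frac ry=\frac w{y^2},\qquad \dot w=y\left[\frac{\mathcal L^2}{r^3}+(\Omega^2-\omega^2)\,r\right]\ge\frac{y\mathcal L^2}{r^3}.\tag{C2}$$

Now set $s_J=K_1J^{1/(2\delta-1)}$ and $V=K_2s_J^{\delta-\sigma_-}\asymp J^\nu$, with $K_1$ and $K_2$ large constants.

*Step 1: if $J_c\le J$, then $w\le V$ for $2s_J\le s\le s_0$.* Suppose not. Then $w>V$ at all later negative times. By Eq. (C2), at $s=s_J$ the particle has $r=r_*\ge C^{-1}K_2s_J^\delta$ and $\dot r\ge-3r_*/(4s_J)$.

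A straight line with this slope stays above $r_*/8$ until $t=s_J/6$. While $r\ge r_*/16$, assumption (b) gives $\ddot r\ge-CK_2^{-2/\delta}r/s_J^2$. For large $K_2$, Sturm comparison then yields $r(s_J/6)\ge r_*/16\ge s_J^\delta$.

On the other hand, for large $K_1$ we can apply (B1) with $\bar J=J$ and $t_b=s_J/6$. It gives $r(t_b)\le8J^2/m_\bullet\le CK_1^{2-4\delta}s_J^\delta<s_J^\delta$, a contradiction.

*Step 2: a volume bound.* Take $s_1\in[2s_J,s_0/4]$ and put $Y=Vs_1^{\sigma_--\sigma_+}$, so that $\int ds/y^2\asymp Y/V$ over any octave near $s_1$. Consider the particles with $J_c\le J$ and $X_0\le Y$.

Before $s_0$ the frequency $\omega$ is bounded, so $r/y\le CY$ at $s_0$. Step 1 and Eq. (C2) extend this to $0\le r/y\le CY$ on $[s_1,s_0]$.

Since $w$ increases with time, its value at $2s_1$ bounds it from above on $[2s_1,4s_1]$. Over that interval $r/y$ can fall by at most $CY$, so $w(2s_1)\ge-CV$. Thus $|w|\le CV$ on $[s_1,2s_1]$. Integrating the second relation of (C2) over this octave gives

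$$CV\ge\frac{\mathcal L^2}{Y^3}\cdot\frac YV,\qquad\text{that is,}\qquad \mathcal L\le CYV .$$

The phase-space measure is $4\pi^2\,dr\,d\dot r\,d\mathcal L^2=4\pi^2\,d(r/y)\,dw\,d\mathcal L^2$. These particles therefore fill a volume at most $C(YV)^3$.

*Step 3: summation.* The allowed values of $Y$ run from order $V$ to $Y_{\max}\asymp J/V$. We split the particles into three groups.

- The shell $Y/2<X_0\le Y$ contributes at most $CV^3Y^{3-2\beta}$. It is entirely captured if $Y<L_c/(CV)$.
- The innermost region $X_0\le CV$ contributes at most $CV^{6-2\beta}$. It is entirely captured if $L_c>CV^2$.
- The region $X_0>Y_{\max}$ contributes at most $CY_{\max}^{-2\beta}J^3\asymp V^3Y_{\max}^{3-2\beta}$.

Because $\beta>3/2$, the sum over dyadic shells is dominated by the smallest surviving value, $Y\asymp\max(V,L_c/V)$. This completes the proof of Eq. (19).

## Appendix D: From actions to radii

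A Kepler orbit with $a=J^2\ge r$ crosses the ball of radius $r$ along a convex arc of length at most $2\pi r$, at speed at least $r^{-1/2}$. It spends at most a fraction $(r/a)^{3/2}$ of its period there. Hence

$$N_<(r)\le C\sum_{a=2^jr\le1/C}N(\sqrt a)\left(\frac ra\right)^{3/2}+Cr^{3/2},\qquad j\ge0 .$$

The last term accounts for wider orbits. Among these, particles with $X_0\le1$ number $O(1)$. The rest have bounded $f$, and the bound phase-space volume inside $r$ is $O(r^{3/2})$.

By Eq. (19), $N(\sqrt a)$ scales as $a^{\nu(3-\beta)}$ above $r_b$ and as $a^{\nu\beta}$ below it. The first exponent is always less than 3/2. The sum is therefore dominated by $a\asymp r$, unless $r<r_b$ and $\nu\beta>3/2$, when it is dominated by $a\asymp r_b$.

In the first case the matching lower bound is immediate, because orbits with $a\le r/2$ never leave the ball. In the second case we use the particles constructed in Appendix C.1 for $J^2=r_b$. They have $\mathcal L\asymp L_c$, so their periapsis is below $r/2$ when $r\ge CL_c^2$. Each spends a fraction at least $C^{-1}(r/r_b)^{3/2}$ of its time inside $r$. This proves Eq. (24).

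## Appendix E: Collapse models

**1. Homologous collapse at constant $\lambda$.** Take a density that decreases outward and is Lipschitz at the center. Then $\omega^2=\Omega^2[1-h(r/R)]$, with $h\ge0$, $h(x)=O(x)$ and $\Omega^2\propto R^{-3}$. The equation $\ddot R=-\lambda\Omega^2R$ is that of radial Kepler infall, so $s^2\Omega^2=2/(9\lambda)+O(s^{2/3})$. For $t>0$, $m_\bullet=1$ and $m_e=0$. Assumptions (a)–(c) follow, with $\delta=2/3$.

**2. Pressure-free collapse.** Let the initial density $\rho_0(x)$ be $C^1$, decreasing and zero at the surface, with $-\rho_0'\asymp x^{n-1}$ near the center. Shell $x$ falls from rest in a time $T(x)$ proportional to the inverse square root of its mean interior density. Since $T'>0$, shells do not cross, and (a) holds.

The shell reaches the center at $t_x=T(x)-T(0)\asymp x^n$. With $\tau=t_x-t$, the cycloid solution gives

$$r\asymp x\,\tau^{2/3},\qquad \omega^2=\frac{2}{9\tau^2}\left[1+O(\tau^{2/3})\right],\qquad \partial_T\omega^2\big|_t=O(\tau^{-3}).$$

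For $t<0$ we have $\tau\ge s$. Hence $s^2(\Omega^2-\omega^2)\le Cx^n/s\le C(r/s^\delta)^n$, with $\delta=2/3+1/n$.

If $r\ge|t|^\delta$, then $x^{n\delta}\le Cr$. Indeed, either $t_x\ge2|t|$ and $r\asymp x^{n\delta}$, or else $x^{n\delta}\le C|t|^\delta$. So $m\le Cx^3\le Cr^{3-2/\delta}$, which completes (b).

For $t>0$, $m_\bullet\asymp t^{3/n}$ until accretion ends. Its derivative $\dot m_\bullet=4\pi x^2\rho_0/T'$ obeys the bounds in (c). Moreover $m(r,t)=m_\bullet(t+\tau)$, where $\tau\le Cr^{3/2}m_\bullet^{-1/2}\le t$ for $r\le t^\delta/C$.

Along the family of shells, $d\ln x/dt_x$ and $d\ln T/dt_x$ are $O(1/t)$, while $\partial\ln r/\partial\ln\tau\asymp1$ for each shell. Differentiating at fixed $r$ thus gives $\partial_t\tau=O(\tau/t)$. Therefore $m_e$ and $t\partial_tm_e$ are both $O(m_\bullet\tau/t)$, which is (c).

**3. Homologous collapse with a general history.** Keep the profile $h$ of part 1. Set $\mathbf Q=\Omega^{1/2}\mathbf r$, $\boldsymbol\Pi=\Omega^{-1/2}\mathbf v$ and $Q_\star=\Omega^{1/2}R\propto R^{1/4}$. In the time variable $\int\Omega\,dt$, Eq. (15) has the Hamiltonian

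$$\mathcal H=\tfrac12\left(\Pi^2+Q^2+\xi\,\mathbf Q\cdot\boldsymbol\Pi\right)-Q_\star^2\int_0^{Q/Q_\star}h(x)\,x\,dx .$$

Since $\sup\xi<2$, we have $\mathcal H\asymp Q^2+\Pi^2$ while $Q/Q_\star$ is small. The value of $\mathcal H$ changes only through its explicit time dependence, so

$$|d\ln\mathcal H|\le C\,|d\xi|+C\,\frac{\sqrt{\mathcal H}}{Q_\star}\,|d\ln Q_\star| .$$

The first term has a finite integral by assumption. As long as $\mathcal H\le CX_0^2$, the second integrates to $O(\epsilon)$ until $Q_\star$ has fallen to $X_0/\epsilon$. By continuity, $\mathcal H\le CX_0^2$ up to that time.

At that time $R\asymp(X_0/\epsilon)^4$, $r\le C\epsilon R$ and $v\le C\epsilon\Omega R$. By Appendix B.1, the particle is trapped within a radius of order $\epsilon R$. With $\epsilon$ fixed, its final semimajor axis is at most $CX_0^4$, so $J_c\le CX_0^2$.

All particles with $X_0\le\sqrt J/C$ thus end below $J$, and a fixed fraction of them has $\mathcal L>L_c$ when $J\ge CL_c$. This gives $N(J)\ge C^{-1}J^{3-\beta}$. Appendix C.2 supplies the matching upper bound.
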